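\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\card}{\operatorname{card}}
\renewcommand{\hom}{\operatorname{hom}}
\newcommand{\por}{\operatorname{por}}
\newcommand{\ulocd}{\operatorname{\overline{\dim}_{loc}}}
\newcommand{\llocd}{\operatorname{\underline{\dim}_{loc}}}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
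\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{Dimension, counting, and the local distribution of measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the three theorems of Sahlsten, Shmerkin and Suomala on local homogeneity, conical densities and mean porosity of measures. Local entropy averages are replaced by a count of dyadic cubes and the Borel--Cantelli lemma.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Let $\mu$ be a measure on $\R^d$, by which we mean a locally finite Borel regular outer measure. With closed balls and logarithms to base $2$, put
\[
D_N(x)=-\frac1N\log\mu(B(x,2^{-N})).
\]
The \emph{upper} and \emph{lower local dimensions} of $\mu$ at $x$ can be computed along dyadic radii, so that
\[
\ulocd(\mu,x)=\limsup_{N\to\infty}D_N(x)\quad\text{and}\quad\llocd(\mu,x)=\liminf_{N\to\infty}D_N(x).
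\]

Sahlsten, Shmerkin and Suomala \cite{SSS} proved three theorems which say that, where these numbers are large, $\mu$ is well spread out at a definite proportion of scales. Their proofs rest on the local entropy averages of Hochman and Shmerkin \cite{HS}. They also use a second application of the law of large numbers for martingale differences, a randomly translated dyadic grid, and geometric input from \cite{EF} and \cite{KRS}. K\"aenm\"aki, Sahlsten and Shmerkin \cite{KSS} later gave a different and sharper treatment of conical densities, by means of the ergodic theory of the scenery flow.

Here we prove all three theorems with none of these tools. The idea is to discard, separately at each scale, the points around which the mass decays very fast. A typical point is seldom discarded. The remaining points are too heavy to lie deep inside a region of small measure, so at that scale a condition on the measure turns into a condition on a finite set of points. It is then enough to count.

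The rest of this section states the counting principle and the three theorems. The principle is proved in Section \ref{sec:prelim}, and the theorems are deduced from it in Section \ref{sec:proofs}. Section \ref{sec:remarks} contains some comments.

\subsection{Heavy points and clusters}

\begin{notation}
We write $[N]=\{1,\dots,N\}$, and $\cQ_k$ for the family of half-open dyadic cubes of side $2^{-k}$. For a sequence $E=(E_k)_{k\in\N}$ of subsets of $\R^d$, let
\[
f_N(E,x)=\frac1N\card\{k\in[N]:x\in E_k\}.
\]
To each $0<\delta<1$ we attach the numbers
\begin{equation}\label{eq:eps}
a=\lceil\log(1/\delta)\rceil\quad\text{and}\quad\epsilon=\epsilon(d,\delta)=2^{-8d^2a^2}.
\end{equation}
Thus $2^{-a}\le\delta<2^{1-a}$.
\end{notation}

\begin{definition}[Clusters]
Fix $0<\delta<1$. A point $x$ is \emph{heavy at scale $r$} if
\[
\mu(B(x,\delta r))>\epsilon\mu(B(x,8r)).
\]
An \emph{$r$-cluster} is a finite set $F$ of points, all heavy at scale $r$, such that $2\delta r<|x-y|\le r/2$ for all distinct $x,y\in F$.
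\end{definition}

\begin{proposition}[Counting principle]\label{prop:main}
Let $0<\delta<1$, $0\le t\le d$ and $M\ge1$. Let $E_k\subset\R^d$ be arbitrary sets such that, for each $k\in\N$, every $2^{-k}$-cluster contained in $E_k$ has at most $M\delta^{-t}$ points. Then, at $\mu$ almost every $x$,
\begin{align}
\ulocd(\mu,x)+(d-t)\liminf_{N\to\infty}f_N(E,x)&\le d+\eta,\label{eq:upper}\\
\llocd(\mu,x)+(d-t)\limsup_{N\to\infty}f_N(E,x)&\le d+\eta,\label{eq:lower}
\end{align}
where $\eta=\log(C_0M)/\log(1/\delta)$ and $C_0=4(18d)^d$.
\end{proposition}

\begin{remark}
Two steps of the proof are borrowed. The telescoping argument for the abundance of doubling scales is that of Cs\"ornyei, K\"aenm\"aki, Rajala and Suomala \cite[Lemma 2.2]{CKRS}. The passage to one residue class of scales appears in Beliaev et al.\ \cite[Remark 3.8]{BJJ}.
\end{remark}

\subsection{Local homogeneity}

\begin{definition}[Local homogeneity]
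For $\delta,\epsilon,r>0$, let $\hom_{\delta,\epsilon,r}(\mu,x)$ be the largest number of pairwise disjoint balls of radius $\delta r$, centred in $B(x,r)$, each of which has measure greater than $\epsilon\mu(B(x,5r))$.
\end{definition}

Let $\Omega_s(\mu)=\{x:\llocd(\mu,x)\ge s\}$ and $\Omega^s(\mu)=\{x:\ulocd(\mu,x)\ge s\}$.

\begin{theorem}\label{thm:hom}
Let $0<m<s<d$ and $0<p<\frac{s-m}{d-m}$. There is $\delta_0=\delta_0(m,s,d,p)>0$ such that, for $0<\delta<\delta_0$, $\epsilon=\epsilon(d,\delta)$ and every measure $\mu$ on $\R^d$, the statement
\[
\hom_{\delta,\epsilon,2^{-k}}(\mu,x)\ge\delta^{-m}\quad\text{for at least $pN$ values $k\in[N]$}
\]
holds for all large $N$ at $\mu$ almost every $x\in\Omega_s(\mu)$, and for infinitely many $N$ at $\mu$ almost every $x\in\Omega^s(\mu)$.
\end{theorem}

Taking, say, $p=\frac{s-m}{2(d-m)}$ gives \cite[Theorem 1.1]{SSS}. Local homogeneity is due to K\"aenm\"aki, Rajala and Suomala \cite{KRS}, who obtained such a bound along a sequence of scales and applied it to cones and to porosity.

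\subsection{Conical densities}

\begin{notation}[Cones]
Let $G(d,d-m)$ be the set of linear subspaces of $\R^d$ of dimension $d-m$. For $V\in G(d,d-m)$, $\theta\in\S^{d-1}$ and $0<\alpha<1$, put
\begin{align*}
X(x,r,V,\alpha)&=\{y\in B(x,r):\dist(y-x,V)<\alpha|y-x|\},\\
H(x,\theta,\alpha)&=\{y\in\R^d:(y-x)\cdot\theta>\alpha|y-x|\}.
\end{align*}
\end{notation}

\begin{theorem}\label{thm:cone}
Let $m\in\N$, $0<m<s<d$, $0<\alpha<1$ and $0<p<\frac{s-m}{d-m}$. There is $c=c(m,s,d,\alpha,p)>0$ such that, for every measure $\mu$ on $\R^d$, the statement
\[
\inf_{\substack{\theta\in\S^{d-1}\\V\in G(d,d-m)}}\frac{\mu(X(x,2^{-k},V,\alpha)\setminus H(x,\theta,\alpha))}{\mu(B(x,2^{-k}))}>c\quad\text{for at least $pN$ values $k\in[N]$}
\]
holds for all large $N$ at $\mu$ almost every $x\in\Omega_s(\mu)$, and for infinitely many $N$ at $\mu$ almost every $x\in\Omega^s(\mu)$.
\end{theorem}

This contains \cite[Theorem 1.2]{SSS}, which extended results of \cite{CKRS,KRS} and provides some $p>0$ depending on $\alpha$. The threshold $\frac{s-m}{d-m}$ was found in \cite{KSS}, where scales are averaged continuously and the threshold is shown to be attained and sharp. From earlier proofs we keep the reduction to finitely many directions (see \cite[Section 4]{CKRS}) and the classical fact that a set which avoids a fixed cone at each of its points lies on a Lipschitz graph (see \cite[Chapter 15]{Mattila}).

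\subsection{Porosity}

\begin{definition}[Mean porosity]
Let $\ell\in[d]$. We denote by $\por_\ell(\mu,x,r,\epsilon)$ the supremum of those $\varrho>0$ for which there are pairwise orthogonal vectors $u_1,\dots,u_\ell$ with
\[
B(x+u_i,\varrho r)\subset B(x,r)\quad\text{and}\quad\mu(B(x+u_i,\varrho r))\le\epsilon\mu(B(x,r))\quad\text{for all }i\in[\ell].
\]
Consider the condition that $\por_\ell(\mu,x,2^{-k},\epsilon)>\alpha$ for at least $pN$ values $k\in[N]$. The set $P_{\ell,\alpha,p}$ consists of the points $x$ at which, for each $\epsilon>0$, this holds for all large $N$. The set $U_{\ell,\alpha,p}$ consists of those at which, for each $\epsilon>0$, it holds for infinitely many $N$.
\end{definition}

\begin{theorem}\label{thm:por}
There is $c=c(d)<\infty$ such that, whenever $0<\alpha<\frac12$, $0<p\le1$, $\ell\in[d]$ and $\mu$ is a measure on $\R^d$, the number
\[
d-p\ell+\frac{c}{\log\frac1{1-2\alpha}}
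\]
is an upper bound for $\ulocd(\mu,x)$ at $\mu$ almost every $x\in P_{\ell,\alpha,p}$, and for $\llocd(\mu,x)$ at $\mu$ almost every $x\in U_{\ell,\alpha,p}$.
\end{theorem}

This is \cite[Theorem 1.3]{SSS}. The first assertion had been proved for $\ell=1$ in \cite{BJJ}, using weighted sums over cubes, and for porosity at all small scales in \cite{KRS}. The geometric fact behind it is that a set with $\ell$ large orthogonal holes at each point lies near boundedly many surfaces of codimension $\ell$. It goes back to Salli \cite{Salli} for $\ell=1$, and to E.~and M.~J\"arvenp\"a\"a, K\"aenm\"aki and Suomala \cite{JJKS} in general. We prove the version we need directly.

\section{Preliminaries}\label{sec:prelim}

\subsection{Counting cubes}

\begin{lemma}\label{lem:count}
Let $a\in\N$ and $\gamma\ge0$. Suppose that, for all $k\in\N$ and $Q\in\cQ_k$, the set $E_k\cap Q$ meets at most $2^{a(d-\gamma)}$ cubes of $\cQ_{k+a}$. Then, at $\mu$ almost every $x$,
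\[
\limsup_{N\to\infty}\bigl(D_N(x)+\gamma f_N(E,x)\bigr)\le d+\frac1a.
\]
\end{lemma}

\begin{proof}
It suffices to consider the points of one cube $Q_0\in\cQ_0$. Fix $N$ and put $n=N+a+d$. Call $I\subset[N]$ \emph{admissible} if its elements are congruent modulo $a$. There are at most $a2^{N/a+1}$ admissible sets.

For admissible $I$, let $\cC_I$ be the family of cubes of $\cQ_n$ that meet $Q_0\cap\bigcap_{k\in I}E_k$. The number of dyadic cubes meeting this set grows by a factor of at most $2^d$ from one generation to the next, and by a factor of at most $2^{a(d-\gamma)}$ from generation $k\in I$ to generation $k+a$. As the intervals $[k,k+a)$, $k\in I$, are disjoint,
\[
\card\cC_I\le2^{nd-a\gamma\card I}.
\]
Let $Z_N$ be the union, over all admissible $I$, of the cubes $Q\in\cC_I$ with
\[
\mu(Q)<N^{-2}2^{-N(d+1/a)+a\gamma\card I}.
\]
Multiplying the three bounds gives $\mu(Z_N)\le a2^{(a+d)d+1}N^{-2}$. By the Borel--Cantelli lemma, $\mu$ almost every $x\in Q_0$ lies outside $Z_N$ for all large $N$.

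Let $x\in Q_0\setminus Z_N$. By pigeonholing, $\{k\in[N]:x\in E_k\}$ has an admissible subset $I$ with $a\card I\ge Nf_N(E,x)$. The cube of $\cQ_n$ containing $x$ belongs to $\cC_I$ and lies in $B(x,2^{-N})$. Therefore
\[
\mu(B(x,2^{-N}))\ge N^{-2}2^{-N(d+1/a-\gamma f_N(E,x))},
\]
and the claim follows on taking logarithms.
\end{proof}

\subsection{Most scales are heavy}

Fix $0<\delta<1$, with $a$ and $\epsilon$ as in \eqref{eq:eps}. Let $g_N(x)$ be the proportion of $k\in[N]$ for which $x$ is not heavy at scale $2^{-k}$.

\begin{lemma}\label{lem:heavy}
At $\mu$ almost every $x$ we have $\limsup_{N\to\infty}g_N(x)\le1/(da)$.
\end{lemma}

\begin{proof}
The hypothesis of Lemma \ref{lem:count} always holds when $\gamma=0$, so $\limsup_N D_N(x)\le d+1$ almost everywhere. Fix a point $x$ where this is true. The numbers $b_k=\mu(B(x,2^{-k}))$ are positive and nonincreasing, and $b_{k-3}/b_{k+a}\ge1/\epsilon$ if $x$ is not heavy at scale $2^{-k}$. Hence
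\[
(1/\epsilon)^{Ng_N(x)}\le\prod_{k=1}^N\frac{b_{k-3}}{b_{k+a}}=\frac{b_{-2}\cdots b_a}{b_{N-2}\cdots b_{N+a}}\le\Bigl(\frac{b_{-2}}{b_{N+a}}\Bigr)^{a+3}.
\]
Taking logarithms, we get $\limsup_N g_N(x)\le(a+3)(d+1)/(8d^2a^2)\le1/(da)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $E_k'$ be the set of points of $E_k$ that are heavy at scale $r=2^{-k}$. Cut $Q\in\cQ_k$ into $(2d)^d$ equal cubes. Each such cube $R$ has diameter at most $r/2$, so a maximal $r$-cluster in $E_k'\cap R$ provides at most $M\delta^{-t}\le M2^{at}$ balls of radius $2\delta r$ that cover $E_k'\cap R$. Each ball meets at most $9^d$ cubes of $\cQ_{k+a}$. Thus $E_k'\cap Q$ meets at most $2^{K+at}$ of these cubes, where $K=\log((18d)^dM)$.

Lemma \ref{lem:count} therefore applies to $E'=(E_k')$ with $\gamma=\max\{0,d-t-K/a\}$. Since $f_N(E,x)\le f_N(E',x)+g_N(x)$, we have
\[
(d-t)f_N(E,x)\le\gamma f_N(E',x)+K/a+dg_N(x).
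\]
Lemmas \ref{lem:count} and \ref{lem:heavy} now give, almost everywhere,
\[
\limsup_{N\to\infty}\bigl(D_N(x)+(d-t)f_N(E,x)\bigr)\le d+\frac{K+2}{a}\le d+\eta.
\]
This implies both \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\subsection{Clusters near a graph}

\begin{lemma}\label{lem:graph}
Let $L\ge1$, let $\pi$ be an orthogonal projection of rank $t\in\{0,\dots,d\}$, and let $F$ be a $1$-cluster such that
\begin{equation}\label{eq:graph}
|y-x|\le L\bigl(|\pi(y-x)|+\delta\bigr)\quad\text{for all }x,y\in F.
\end{equation}
Then $\card F\le(6dL)^d\delta^{-t}$.
\end{lemma}

\begin{proof}
The set $\pi(F)$ lies in a $t$-dimensional unit cube, which can be cut into at most $(2d/\delta)^t$ cubes of diameter at most $\delta$. The points of $F$ that project into any one of these are within $2L\delta$ of each other, and the balls of radius $\delta$ around them are disjoint. Comparing volumes, there are at most $(2L+1)^d\le(3L)^d$ such points.
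\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{General outline}

In each proof, $E_k$ is the set of points at which $\mu$ is poorly spread at scale $2^{-k}$, and the task is to bound the size of a $2^{-k}$-cluster $F\subset E_k$. We dilate the set and the measure so that this scale becomes $1$. The only property of $\mu$ that is then needed is
\begin{equation}\label{eq:key}
\mu(B(y,\delta))>\epsilon\mu(B(x,5))\quad\text{for all }x,y\in F,
\end{equation}
which holds because $y$ is heavy and $B(x,5)\subset B(y,8)$.

The first two proofs end in the same way. Suppose that $0<m<s<d$, $0<p<\frac{s-m}{d-m}$, and that Proposition \ref{prop:main} applies with $t=m$. The number $s-m-p(d-m)$ is positive, so for $\delta$ small enough in terms of $m,s,d,p$ and $M$ we have
\begin{equation}\label{eq:small}
\eta<s-m-p(d-m).
\end{equation}
Then \eqref{eq:lower} gives $\limsup_N f_N(E,x)<1-p$ almost everywhere on $\Omega_s(\mu)$, and \eqref{eq:upper} gives $\liminf_N f_N(E,x)<1-p$ almost everywhere on $\Omega^s(\mu)$. Consequently
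\begin{equation}\label{eq:many}
x\notin E_k\quad\text{for at least $pN$ values $k\in[N]$},
\end{equation}
for all large $N$ in the first case and for infinitely many $N$ in the second.

\subsection{Proof of Theorem \ref{thm:hom}}

Let $E_k=\{x:\hom_{\delta,\epsilon,2^{-k}}(\mu,x)<\delta^{-m}\}$. Let $F\subset E_k$ be a cluster, rescaled as above, and let $x\in F$. The balls $B(y,\delta)$, $y\in F$, are disjoint, are centred in $B(x,1)$, and satisfy \eqref{eq:key}. Hence
\[
\card F\le\hom_{\delta,\epsilon,1}(\mu,x)<\delta^{-m}.
\]
Proposition \ref{prop:main} applies with $t=m$ and $M=1$. Choose $\delta_0$ so that \eqref{eq:small} holds for $\delta<\delta_0$. Then \eqref{eq:many} is the assertion of the theorem.\qed

\subsection{Proof of Theorem \ref{thm:cone}}

Let $0<\delta<1/2$. Let $E_k$ be the set of $x$ for which there are $V_x\in G(d,d-m)$ and $\theta_x\in\S^{d-1}$ with
\[
\mu\bigl(X(x,2^{-k},V_x,\alpha)\setminus H(x,\theta_x,\alpha)\bigr)\le\epsilon\mu(B(x,2^{-k})).
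\]
Let $F\subset E_k$ be a rescaled cluster, and let $\pi_x$ be the orthogonal projection onto $V_x^\perp$. By compactness, $F$ splits into at most $C(d,\alpha)$ classes, each with a projection $\pi$ of rank $m$ and a unit vector $\theta$ such that $\|\pi_x-\pi\|\le\alpha/2$ and $|\theta_x-\theta|\le\alpha/2$ throughout the class.

Take $x,y$ in one class, labelled so that $(y-x)\cdot\theta\le0$. By \eqref{eq:key}, some $z\in B(y,\delta)$ lies outside $X(x,1,V_x,\alpha)\setminus H(x,\theta_x,\alpha)$. Since $z\in B(x,1)$, the vector $w=z-x$ satisfies $\alpha|w|\le\max\{|\pi_xw|,\,w\cdot\theta_x\}$. It follows that
\[
\tfrac\alpha2|w|\le\max\{|\pi w|,\,w\cdot\theta\}\le|\pi(y-x)|+\delta.
\]
As $|y-x|\le|w|+\delta$, the class satisfies \eqref{eq:graph} with $L=3/\alpha$.

Lemma \ref{lem:graph} gives $\card F\le M\delta^{-m}$, where $M=M(d,\alpha)$ does not depend on $\delta$. Fix $\delta$ so small that \eqref{eq:small} holds. For $x\notin E_k$, the infimum in the theorem is at least $\epsilon$, so \eqref{eq:many} proves the theorem with $c=\epsilon/2$.\qed

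\subsection{Proof of Theorem \ref{thm:por}}

Let $\delta=1-2\alpha$ and
\[
E_k=\{x:\por_\ell(\mu,x,2^{-k},\epsilon)>\alpha\}.
\]
We claim that a rescaled cluster $F\subset E_k$ has at most $M\delta^{\ell-d}$ points, with $M=M(d)\ge1$. If $\delta\ge1/4$, a cluster has at most one point. We may thus assume that $\delta<1/4$, so that $\alpha-\delta>1/8$.

For $x\in F$, choose pairwise orthogonal vectors $u_1(x),\dots,u_\ell(x)$ such that the balls $B(x+u_i(x),\alpha)$ lie in $B(x,1)$ and have measure at most $\epsilon\mu(B(x,1))$. By \eqref{eq:key}, none of these balls contains $B(y,\delta)$ for any $y\in F$. Hence
\[
|u_i(x)|\le1-\alpha=\alpha+\delta\quad\text{and}\quad|y-x-u_i(x)|>\alpha-\delta\quad\text{for all }x,y\in F.
\]
The case $y=x$ shows that $|u_i(x)|>1/8$. Squaring both inequalities and using $(\alpha+\delta)^2-(\alpha-\delta)^2\le2\delta$, we obtain
\begin{equation}\label{eq:hole}
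(y-x)\cdot u_i(x)\le\tfrac12|y-x|^2+\delta.
\end{equation}

Put $\kappa=1/(32d)$. Split $F$ into at most $C(d)$ classes, in each of which $|y-x|\le\kappa$ and $|u_i(y)-u_i(x)|\le\kappa$ for all $x,y$ and $i$. Fix a class and a point $x_0$ in it, write $u_i=u_i(x_0)$, and let $\pi$ be the orthogonal projection onto $\{u_1,\dots,u_\ell\}^\perp$, which has rank $d-\ell$.

If $x,y$ belong to the class and $v=y-x$, then \eqref{eq:hole} gives $v\cdot u_i\le2\kappa|v|+\delta$. Interchanging $x$ and $y$, we see that $|v\cdot u_i|\le2\kappa|v|+\delta$. Since the $u_i$ are orthogonal,
\[
|v|\le|\pi v|+\sum_{i=1}^\ell\frac{|v\cdot u_i|}{|u_i|}\le|\pi v|+\tfrac12|v|+8d\delta.
\]
So the class satisfies \eqref{eq:graph} with $L=16d$, and Lemma \ref{lem:graph} proves the claim.

Now apply Proposition \ref{prop:main} with $t=d-\ell$. We have $\liminf_N f_N(E,x)\ge p$ on $P_{\ell,\alpha,p}$ and $\limsup_N f_N(E,x)\ge p$ on $U_{\ell,\alpha,p}$. Thus \eqref{eq:upper} and \eqref{eq:lower} give the two assertions, with $c=\log(C_0M)$.\qed

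\section{Further remarks}\label{sec:remarks}

\emph{1)} For doubling measures, porosity can be reduced to the porosity of a set of positive measure \cite{EJJ}. No such reduction exists in general: \cite{BJJ} contains a mean porous measure that vanishes on every mean porous set. The argument above can be viewed as a version of the reduction carried out one scale at a time. It is not affected by the example because the set of heavy points changes with the scale.

\emph{2)} The proof of Theorem \ref{thm:por} uses the porosity hypothesis only for the single explicit value $\epsilon=\epsilon(d,1-2\alpha)$ in \eqref{eq:eps}. Also, none of the proofs needs the sets $E_k$ to be measurable, since the Borel--Cantelli lemma is applied to finite unions of cubes.

\emph{3)} In Theorem \ref{thm:cone} the proportion $p$ does not depend on $\alpha$, as was expected in \cite[Section 4]{SSS} and first shown, for continuous averages, in \cite{KSS}. Our constant $c$ tends to $0$ as $p$ approaches $\frac{s-m}{d-m}$, so the endpoint statement of \cite{KSS} is not recovered here.

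\end{document}
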